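\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ii}{\mathrm i}
\newcommand{\LL}{\mathcal L}
\newcommand{\HH}{\mathcal H}
\newcommand{\la}{\langle\lambda\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[The Ward equation with large data]{A short solution of the Cauchy problem of the Ward equation with large data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
We give short proofs of D.~Wu's theorems on the eigenfunctions of the Ward equation and on its Cauchy problem for large data without poles, under weaker regularity assumptions. Some of the bounds on higher time derivatives in the original statement are false. We determine exactly which ones and prove all the others. Under a compatibility condition on the data we prove the whole list.

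\tableofcontents

\section{Introduction}

Ward's modified chiral model \cite{Wa} is an integrable reduction of the self-dual Yang--Mills equation to $2+1$ dimensions. In light-cone coordinates, and in terms of an $su(n)$-valued potential $Q$, it reads
\begin{equation}\label{E:ward}
Q_{xt}=Q_{yy}+[Q_y,Q_x].
\end{equation}
This is the compatibility condition of the Lax pair
\begin{equation}\label{E:lax}
(\partial_y-\lambda\partial_x)\Psi=Q_x\Psi,\qquad (\partial_t-\lambda\partial_y)\Psi=Q_y\Psi .
\end{equation}
An initial value $Q(x,y,0)=q(x,y)$ thus leads to the spectral problem
\begin{equation}\label{E:spec}
\LL_\lambda\Psi=q_x\Psi,\qquad \LL_\lambda=\partial_y-\lambda\partial_x .
\end{equation}

Solitons of the model were found by Ward \cite{Wa} and classified by Dai and Terng \cite{DT}. The Cauchy problem with small data was treated by Villarroel \cite{V}, by Fokas and Ioannidou \cite{FI}, and by Dai, Terng and Uhlenbeck \cite{DTU}.

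Wu \cite{W} replaced smallness by the absence of poles, and built on this result in \cite{W2} to allow finitely many poles. We know of no other proof for large data. Following Beals and Coifman \cite{BC}, the eigenfunctions are constructed in \cite{W} by induction on the size of the potential. Each step solves a Riemann--Hilbert problem by triangular factorization, rational approximation, a small-norm problem and a finite linear system. The scheme is run again for the inverse problem, where it requires estimates of $\lambda$-derivatives.

Our aim is to show that none of this machinery is needed. The results are as follows.

\begin{theorem}\label{T:eigen}
Let $q\in\mathcal P_k$, $k\ge5$. Then the singular set $Z$ is compact, $Z\setminus\R$ is discrete in $\C\setminus\R$, and:
\begin{itemize}
\item[(a)] For $\lambda\notin\R\cup Z$ there is an eigenfunction $\Psi$. It tends to $1$ as $|x|+|y|\to\infty$, and it is the only solution of \eqref{E:spec} with $\Psi-1\in L^\infty(dy;H^2(dx))$.
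\item[(b)] The map $\lambda\mapsto\Psi-1\in X$ is meromorphic in $\C\setminus\R$, and its set of poles is $Z\setminus\R$. Each of these points is a pole of $\Psi(x,y,\cdot)$ for all $(x,y)$ outside a discrete set.
\item[(c)] For every open $U\supset Z$ we have $\|\Psi-1\|_X\le C_U\la^{-1}$ for $\lambda\notin\R\cup U$.
\end{itemize}
\end{theorem}

Here $\la=1+|\lambda|$. We write $C_0$ for continuous functions vanishing at infinity.

\begin{definition}
The class $\mathcal P_k$ consists of the matrix functions $q$ with $q_x\in su(n)$ and
\begin{equation}\label{E:class}
\partial_x^i\partial_y^jq\in L^1(\R^2),\qquad 0\le i,j\le k .
\end{equation}
Put $m=k-2$ and
\[
X_l=C_0(\R_y;H^l(\R_x)),\quad Y_l=L^1(\R_y;H^l(\R_x)),\quad X=X_m,\quad Y=Y_m .
\]
An eigenfunction at $\lambda\notin\R$ is a solution $\Psi\in1+X$ of \eqref{E:spec}. A point of $\C$ is regular if, for all nonreal $\lambda$ near it, an eigenfunction exists and $\sup_x|\Psi(x,0,\lambda)|$ stays bounded. The singular set $Z$ consists of the remaining points.
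\end{definition}

Wu's classes $\mathbb P_{\infty,k,s}$ lie in $\mathcal P_{\max(5,k)}$, so Theorem \ref{T:eigen} gives \cite[Theorem 1.1]{W}. (The discrete exceptional set in (b) is not mentioned there, but it can occur; see the end of Section \ref{S:cauchy}.) In \cite{W}, ``no poles'' means that the singular set, real points included, is empty. Then $\Psi(\cdot,0,\lambda)-1$ is bounded in $H^2$ for $\lambda\notin\R$, so $Z=\emptyset$ in our sense.

To prove Theorem \ref{T:eigen} we substitute $\Psi=(1-q/\lambda)\Phi$. For large $\lambda$ this makes any potential small, and the analytic Fredholm theorem then reaches all other $\lambda$. Reading the equation for $\Phi$ with $x$ and $y$ interchanged gives every estimate of the scattering data that we need.

\begin{theorem}\label{T:data}
Let $q\in\mathcal P_k$, $k\ge5$, and $Z=\emptyset$. There is $V\in\mathcal V_k$ such that, for every $(x,y)$, the boundary values of $\Psi$ from $\C^\pm$ satisfy
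\[
\Psi_+(x,y,\lambda)=\Psi_-(x,y,\lambda)V(x+\lambda y,\lambda)\quad\text{for a.e. }\lambda\in\R .
\]
\end{theorem}

\begin{definition}
The class $\mathcal V_k$ consists of the measurable matrix functions $V(s,\lambda)$ on $\R^2$ such that, for some $c,C>0$ and a.e.\ $\lambda$,
\begin{gather}
V=V^*\ge c,\qquad \det V=1,\label{E:Valg}\\
\partial_s^l(V-1)\in C_0(\R_s),\quad |\partial_s^l(V-1)|\le C\la^{-2-l},\quad 0\le l\le k-3.\label{E:Vest}
\end{gather}
\end{definition}

No regularity in $\lambda$ is required, because the inverse problem amounts to inverting one positive operator on a Hilbert space. Let $\HH_\pm\subset L^2(\R,d\lambda)$ be the matrix Hardy spaces of $\C^\pm$. For $\alpha=(i,j,h)$ write $\partial^\alpha=\partial_x^i\partial_y^j\partial_t^h$.

\begin{theorem}\label{T:inverse}
Let $V\in\mathcal V_k$, $k\ge5$, and $v=V(x+\lambda y+\lambda^2t,\lambda)$. For every $(x,y,t)$ there is a unique pair $\Psi_\pm\in1+\HH_\pm$ with $\Psi_+=\Psi_-v$. The function
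\begin{equation}\label{E:Q}
Q=\frac1{2\pi\ii}\int_\R\Psi_-(v-1)\,d\lambda
\end{equation}
is $su(n)$-valued and solves \eqref{E:ward}. Moreover $\partial^\alpha Q\in C_0(\R^3)$ if $|\alpha|\le k-3$ and $h\le\min(i,1)$.
\end{theorem}

These results lead to the main theorem.

\begin{theorem}\label{T:cauchy}
Let $q\in\mathcal P_k$, $k\ge5$, and $Z=\emptyset$. Then \eqref{E:ward} has a global classical solution $Q:\R^3\to su(n)$ with $Q(x,y,0)=q(x,y)$, and for $|\alpha|\le k-3$:
\begin{itemize}
\item[(a)] If $h\le\min(i,1)$, then $\partial^\alpha Q\in C_0(\R^3)$.
\item[(b)] If $h=\min(i,1)+1$, then $\partial^\alpha Q\in L^\infty(\R^3)$, and $\partial^\alpha Q\in C_0(\{|t|\ge\delta\})$ for every $\delta>0$. This applies in particular to $Q_t$.
\item[(c)] If $q$ is compatible to order $r$, then $\partial^\alpha Q\in C_0(\R^3)$ whenever $h\le r$.
\end{itemize}
\end{theorem}

\begin{definition}
We call $q$ compatible to order $r$ if there are matrix functions $P_1=-q,P_2,\dots,P_{r+1}$, each satisfying \eqref{E:class}, with $\partial_xP_{l+1}=\partial_yP_l-q_xP_l$ for $1\le l\le r$.
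\end{definition}

Theorem \ref{T:cauchy} assumes less than \cite[Theorem 1.5]{W} and reaches order $k-3$ instead of $k-4$, but it restricts $h$. Wu asserts, for $k\ge7$ and with no compatibility condition, boundedness and decay of $Q$, $Q_t$ and all $\partial^\alpha Q$ with $|\alpha|\le k-4$, $i+j>0$. \emph{In that form the statement is false.} In Section \ref{S:cauchy} we give small Schwartz data without poles for which no solution has these bounds. For the same data, every derivative of our solution with $h>\min(i,1)+1$ fails to be bounded, and those in (b) jump at $t=0$. So the ranges of $h$ in (a) and (b) are optimal. For $k=7$ the only member of Wu's list not covered by (a) and (b) is $Q_{ytt}$. For any $k\ge 7$, part (c) with $r=k-5$ gives the whole list.

Several ingredients come from earlier work. Section \ref{S:small} is the small-data theory of \cite{FI} and \cite[\S2]{W} in different norms. The factor $1-q/\lambda$ is used in \cite[\S3]{W} to estimate an eigenfunction already constructed. Obtaining existence at large $\lambda$ from an approximate solution, and cutting a potential into small pieces, are familiar from one-dimensional scattering \cite{BC}. Rotations of the plane are used for estimates in \cite{DTU}. For the Pavlov equation, Grinevich and Santini \cite{GS} interchange $x$ and $y$ at large $\lambda$, use bounds like \eqref{E:Vest}, and isolate the leading term to study the time derivative. The singularity at $t=0$ is known for that equation and for the KP equation \cite{BPP}. Positivity of the jump is used in \cite{Zh} and \cite{W} to prove a vanishing lemma, and the factorization of positive matrix functions by Hilbert space projection is classical \cite{HL}. The Lax pair is recovered by the dressing argument \cite{ZS}.

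Sections \ref{S:small} and \ref{S:large} treat small potentials and large $\lambda$. Theorems \ref{T:eigen}--\ref{T:cauchy} are proved in Sections \ref{S:fred}--\ref{S:cauchy}, in that order. No result of \cite{W} is used. Besides standard complex analysis and Hardy space theory \cite{Du}, we quote only the analytic Fredholm theorem and van der Corput's lemma.

\section{Direct problem I: Small potentials}\label{S:small}

For $l\ge1$ the space $H^l(\R)$ is an algebra embedded in $C_0(\R)$. Hence $X_l\subset C_0(\R^2)$, $X_l$ is an algebra, and it acts boundedly on $Y_l$ by multiplication. A tilde on a space or an operator means that $x$ and $y$ are interchanged. Since $W^{1,1}(\R)\subset L^2\cap C_0$, condition \eqref{E:class} gives
\begin{equation}\label{E:spaces}
q,\ q_x,\ q_y\in X\cap Y\cap\widetilde X\cap\widetilde Y .
\end{equation}

Let $\lambda\notin\R$. The equation $\LL_\lambda w=0$ says that $w$ is holomorphic in $x+\lambda y$, so its bounded solutions on $\R^2$ are constant. With a hat denoting the Fourier transform in $x$, define
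\begin{equation}\label{E:G}
\begin{gathered}
\widehat{G_\lambda f}(\xi,y)=\int g_\lambda(\xi,y-y')\hat f(\xi,y')\,dy',\\
g_\lambda(\xi,s)=\sgn(s)\,e^{\ii\lambda\xi s}\,\mathbf 1_{\{\xi s\im\lambda>0\}} .
\end{gathered}
\end{equation}
Then $\LL_\lambda G_\lambda f=f$ and $|g_\lambda|\le1$. By Minkowski's inequality and dominated convergence, $G_\lambda$ maps $Y_l$ to $X_l$ with norm at most $1$. It is holomorphic in $\lambda$ in operator norm, because $|\partial_\lambda^Ng_\lambda|\le N!\,|\im\lambda|^{-N}$.

\begin{lemma}\label{L:small}
There are $\epsilon_0,C>0$, independent of $\lambda\notin\R$, such that for $\|B\|_Y\le\epsilon_0$ the equation $\LL_\lambda\Phi=B\Phi$ has an invertible solution with
\[
\|\Phi^{\pm1}-1\|_X\le C\|B\|_Y,\qquad \|\Phi-1-G_\lambda B\|_X\le C\|B\|_Y^2 .
\]
\end{lemma}

\begin{proof}
Solve $\Phi=1+G_\lambda(B\Phi)$, and then invert $\Phi$, by Neumann series.
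\end{proof}

\begin{lemma}\label{L:alg}
Let $\Psi$ be an eigenfunction at $\lambda$. Then $\Psi=1+G_\lambda(q_x\Psi)$ and $\det\Psi=1$. Every bounded solution of \eqref{E:spec} equals $\Psi A$ with $A$ constant; in particular $\Psi$ is unique. The eigenfunction at $\bar\lambda$ is $(\Psi^{-1})^*$.
\end{lemma}

\begin{proof}
By \eqref{E:spec}, $\Psi$ is $C^1$. The functions $\Psi-G_\lambda(q_x\Psi)$ and $\det\Psi$ tend to $1$ at infinity and are annihilated by $\LL_\lambda$, the second because $\tr q_x=0$. So both equal $1$. By Cramer's rule $\Psi^{-1}\in1+X$, and $\LL_\lambda\Psi^{-1}=-\Psi^{-1}q_x$. Hence $\LL_\lambda(\Psi^{-1}w)=0$ for every bounded solution $w$. Taking adjoints in the equation for $\Psi^{-1}$ gives the last claim.
\end{proof}

\section{Direct problem II: Large spectral parameter}\label{S:large}

Put $F=q_y-q_xq$. By \eqref{E:spaces}, $F\in Y\cap\widetilde Y$.

\begin{lemma}\label{L:large}
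There is $R\ge1$ such that for nonreal $\lambda$ with $|\lambda|\ge R$ the eigenfunction exists and equals $(1-q/\lambda)\Phi$, where
\begin{equation}\label{E:large}
\|\Phi-1\|_X\le C|\lambda|^{-1},\qquad
\big\|\Phi-1+\lambda^{-2}\widetilde G_{1/\lambda}F\big\|_{\widetilde X}\le C|\lambda|^{-3}.
\end{equation}
\end{lemma}

\begin{proof}
Let $P=1-q/\lambda$. For large $\lambda$ we have $P^{-1}-1=O(|\lambda|^{-1})$ in $X$ and in $\widetilde X$. Since $q_xP-\LL_\lambda P=F/\lambda$, the function $P\Phi$ solves \eqref{E:spec} if and only if $\Phi$ solves either of the equivalent equations
\[
(\partial_y-\lambda\partial_x)\Phi=\lambda^{-1}P^{-1}F\,\Phi,\qquad
(\partial_x-\lambda^{-1}\partial_y)\Phi=-\lambda^{-2}P^{-1}F\,\Phi .
\]
Apply Lemma \ref{L:small} to the first. Apply it to the second with $x,y$ interchanged and parameter $1/\lambda$. The two solutions tend to $1$ at infinity, so they coincide by Lemma \ref{L:alg}. Their estimates are \eqref{E:large}.
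\end{proof}

\section{Direct problem III: Potentials of arbitrary size}\label{S:fred}

\begin{lemma}\label{L:compact}
For $\lambda\notin\R$ the operator $K_\lambda w=G_\lambda(q_xw)$ is compact on $X$.
\end{lemma}

\begin{proof}
By density in $Y$ we may replace $q_x$ by a smooth function supported in a square $I\times I$. Multiplication by it maps $X$ boundedly into the Hilbert space of those $f\in L^2(dy;H^m)$ that are supported in $I\times I$. It suffices to show that $G_\lambda f_\nu\to0$ in $X$ whenever $f_\nu\to0$ weakly in this space. By the Cauchy--Schwarz inequality,
\begin{equation}\label{E:cs}
\sup_y|\widehat{G_\lambda f_\nu}(\xi,y)|^2\le\min\Big(|I|,\frac1{2|\xi\im\lambda|}\Big)\int_I|\hat f_\nu(\xi,y')|^2dy' .
\end{equation}
So the frequencies $|\xi|>N$ contribute $O(N^{-1/2})$ to $\|G_\lambda f_\nu\|_X$, uniformly in $\nu$.

For fixed $\xi\ne0$ the kernels $g_\lambda(\xi,y-\cdot)$ form a precompact subset of $L^2(I)$, since they depend continuously on $y$ and tend to $0$ as $|y|\to\infty$. Also $\hat f_\nu(\xi,\cdot)\to0$ weakly in $L^2(I)$, with norms bounded uniformly in $\xi$ and $\nu$. Thus the left side of \eqref{E:cs} tends to $0$ boundedly, and dominated convergence handles $|\xi|\le N$.
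\end{proof}

The next lemma turns the bound in the definition of $Z$ into a bound in $X$.

\begin{lemma}\label{L:trace}
Let $\lambda\notin\R$. The following hold with constants independent of $\lambda$.
\begin{itemize}
\item[(a)] A bounded $C^1$ solution $w\not\equiv0$ of \eqref{E:spec} has isolated zeros and satisfies $\sup|w|\le C\sup_x|w(x,0)|$.
\item[(b)] If $\Psi$ is an eigenfunction and $\sup_x|\Psi(x,0)|\le A$, then $\|\Psi-1\|_X\le C(A)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Choose $T,\delta>0$ so that $\|q_x\mathbf 1_I(y)\|_Y\le\epsilon_0$ whenever $I$ is an interval of length $2\delta$ or one of the half-lines $\pm y\ge T$. Let $\Phi_I$ be given by Lemma \ref{L:small} for the potential $q_x\mathbf 1_I(y)$. Then $\Phi_I^{\pm1}$ are uniformly bounded, and $\Phi_I^{-1}w$ is holomorphic in $x+\lambda y$ for $y$ inside $I$.

Put $M(y)=\sup_x|w(x,y)|$ and normalize $\sup M=1$. The maximum principle for bounded functions in a half-plane and the three lines theorem give
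\begin{align*}
M(y)&\le CM(\pm T)&&(\pm y\ge T),\\
M(y)^2&\le CM(y-s)M(y+s)\le CM(y+s)&&(|s|\le\delta).
\end{align*}
By the first inequality, $M$ is bounded below at some point of $[-T,T]$. At most $1+T/\delta$ applications of the second then bound $M(0)$ below. The second also shows that $M$ never vanishes. So no $\Phi_I^{-1}w$ vanishes identically, and the zeros of $w$ are isolated.

(b) By (a) and Cramer's rule, $|\Psi^{\pm1}|\le C(A)$. The identity $\Psi-1=G_\lambda(q_x\Psi)$ then bounds $\Psi-1$ in $X_0$. Differentiating \eqref{E:spec} gives $\LL_\lambda(\Psi^{-1}\Psi_x)=\Psi^{-1}q_{xx}\Psi$. Since $\Psi^{-1}\Psi_x\in C_0$ and $q_{xx}\in Y_{m-1}$, it follows that
\[
\Psi_x=\Psi\,G_\lambda(\Psi^{-1}q_{xx}\Psi).
\]
Suppose $\Psi-1$ is bounded in $X_l$ for some $l<m$. Then multiplication by $\Psi^{\pm1}$ is bounded on $X_l$ and $Y_l$, so the formula bounds $\Psi_x$ in $X_l$. Induction on $l$ finishes the proof.
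\end{proof}

We use the analytic Fredholm theorem in the following form \cite{Sg}. Let $K_\lambda$ be a holomorphic family of compact operators on a Banach space, defined on a connected open set. If $1-K_\lambda$ is invertible at one point, then it is invertible off a discrete set and its inverse is meromorphic.

\begin{proof}[Proof of Theorem \ref{T:eigen}]
If $1-K_\lambda$ is invertible, then
\[
\Psi=1+(1-K_\lambda)^{-1}G_\lambda q_x
\]
is an eigenfunction. Conversely, suppose an eigenfunction exists. By Lemma \ref{L:alg}, \eqref{E:spec} has no nonzero solution in $L^\infty(dy;H^2)$. This gives the uniqueness in (a). It also shows that $1-K_\lambda$ is injective, hence invertible by Lemma \ref{L:compact}.

By Lemma \ref{L:large}, the closed set $Z$ is bounded and the analytic Fredholm theorem applies in $\C^+$ and in $\C^-$. So $\Psi$ is meromorphic, and $Z\setminus\R$ is the discrete set where no eigenfunction exists. Each of its points is a pole, since at a removable singularity the limit would be an eigenfunction. The leading Laurent coefficient at a pole is a nonzero solution of \eqref{E:spec} in $X$, and its zeros are isolated by Lemma \ref{L:trace}(a). This proves (a) and (b).

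Part (c) follows from Lemma \ref{L:large} for $|\lambda|\ge R$. For $|\lambda|\le R$ it follows from Lemma \ref{L:trace}(b) and the compactness of $\{|\lambda|\le R\}\setminus U$.
\end{proof}

\section{Direct problem IV: The jump across the real axis}\label{S:data}

Let $\widetilde F(x,\eta)$ be the Fourier transform of $F$ in $y$. Since $F\in\widetilde Y$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{E:F}
\iint(1+|\eta|)^{k-3}|\widetilde F(x,\eta)|\,dx\,d\eta<\infty .
\end{equation}

\begin{proof}[Proof of Theorem \ref{T:data}]
By Theorem \ref{T:eigen}, $\Psi$ is holomorphic off $\R$ and $\|\Psi-1\|_X\le C\la^{-1}$. So for every $(x,y)$ it has boundary values $\Psi_\pm\in1+\HH_\pm$.

Let $z=\lambda+\ii\epsilon$ with $\lambda\in\R$ and $\epsilon>0$. By Fatou's theorem, for a.e.\ $\lambda$ the limit
\[
V(s,\lambda)=\lim_{\epsilon\downarrow0}(\Psi^*\Psi)(s,0,z)
\]
exists for all rational $s$. By the uniform $H^m$ bound it then exists for all $s$, and $\|V(\cdot,\lambda)-1\|_{H^m}\le C$. Since $\det\Psi=1$ and $\Psi^{-1}$ is bounded, \eqref{E:Valg} holds. Since $q_x^*=-q_x$, the eigenfunction at $z$ satisfies
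\[
(\partial_y-\lambda\partial_x)(\Psi^*\Psi)=\ii\epsilon(\Psi^*\Psi_x-\Psi_x^*\Psi)=O(\epsilon).
\]
Integrate along the segment from $(x+\lambda y,0)$ to $(x,y)$ and use $\Psi(z)^*=\Psi(\bar z)^{-1}$. For a.e.\ $\lambda$ and all $(x,y)$ we get
\begin{equation}\label{E:V}
V(x+\lambda y,\lambda)=\lim_{\epsilon\downarrow0}\Psi(x,y,\bar z)^{-1}\Psi(x,y,z).
\end{equation}
This is the jump relation.

It remains to prove the inequality in \eqref{E:Vest} for $|\lambda|\ge R$. The factor $1-q/\lambda$ has no jump, so $\Psi$ may be replaced by $\Phi$ in \eqref{E:V}. By \eqref{E:large},
\[
\Phi(\bar z)^{-1}\Phi(z)=1+\bar z^{-2}\widetilde G_{1/\bar z}F-z^{-2}\widetilde G_{1/z}F+O(|z|^{-3})\quad\text{in }\widetilde X .
\]
By \eqref{E:G}, $(g_{1/\bar z}-g_{1/z})(\eta,s)\to\sgn(\eta)e^{\ii\eta s/\lambda}$ boundedly for $s\neq0$. Put $x=0$, $y=\sigma$ and let $\epsilon\downarrow0$. Bounds in $H^m$ pass to pointwise limits, so
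\begin{equation}\label{E:exp}
V(\lambda\sigma,\lambda)=1+\frac1{2\pi\lambda^2}\iint\sgn(\eta)\,e^{\ii\eta(\sigma-x'/\lambda)}\widetilde F(x',\eta)\,dx'd\eta+\rho(\sigma,\lambda),
\end{equation}
with $\|\rho(\cdot,\lambda)\|_{H^m}\le C|\lambda|^{-3}$. Differentiating $l\le k-3=m-1$ times in $\sigma$ and using \eqref{E:F} gives \eqref{E:Vest}.
\end{proof}

\section{Inverse problem: Positive scattering data}\label{S:inverse}

Let $\Pi_\pm$ be the orthogonal projections of $L^2=\HH_+\oplus\HH_-$. The Cauchy integral $\mathcal Cf(\lambda)=\frac1{2\pi\ii}\int f(\zeta)(\zeta-\lambda)^{-1}d\zeta$ has boundary values $\pm\Pi_\pm f$. We write $p=(x,y,t)$, and all multi-indices have $|\alpha|\le k-3$.

\begin{proof}[Proof of Theorem \ref{T:inverse}]
\emph{Step 1: Solvability.} Write $\Psi_-=1+u$ with $u\in\HH_-$. The condition $(1+u)v\in1+\HH_+$ reads
\[
T_pu=-\Pi_-(v-1),\qquad\text{where } T_pu=\Pi_-(uv).
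\]
The operator $T_p$ is bounded and self-adjoint on $\HH_-$, and
\[
\langle T_pu,u\rangle=\int\tr(uvu^*)\,d\lambda\ge c\|u\|^2 .
\]
So it is invertible, with $\|T_p^{-1}\|\le1/c$ for all $p$. This proves existence and uniqueness. With $f=(1+u)(v-1)\in L^1\cap L^2$, the functions $\Psi_\pm$ are the boundary values of $\Psi=1+\mathcal Cf$. Hence
\begin{equation}\label{E:res}
\Psi=1-Q/\lambda+o(1/|\lambda|)\quad\text{as }\lambda\to\pm\ii\infty .
\end{equation}

\emph{Step 2: Derivatives and decay.} By \eqref{E:Vest},
\begin{equation}\label{E:v}
|\partial^\alpha(v-1)|=|\lambda^{j+2h}\partial_s^{|\alpha|}(V-1)|\le C\la^{h-i-2}.
\end{equation}
Every sequence $p_\nu\to\infty$ has a subsequence along which $p_\nu/|p_\nu|$ converges. Along it, $|x_\nu+\lambda y_\nu+\lambda^2t_\nu|\to\infty$ for all but at most two $\lambda$. By dominated convergence, therefore,
\[
\partial^\alpha(v-1)\in C_0(\R^3;L^2)\ \text{ if }h\le1,\qquad
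\partial^\alpha(v-1)\in C_0(\R^3;L^1)\ \text{ if }h\le i .
\]
In the same way, for $h\le1$ the derivatives $\partial^\alpha T_p$ exist strongly, and are strongly continuous and uniformly bounded. The identity $T_{p'}^{-1}-T_p^{-1}=T_{p'}^{-1}(T_p-T_{p'})T_p^{-1}$ transfers these properties to $T_p^{-1}$, with $\partial T_p^{-1}=-T_p^{-1}(\partial T_p)T_p^{-1}$. By Leibniz' rule, $\partial^\alpha u\in C_0(\R^3;L^2)$ for $h\le1$. Now
\begin{equation}\label{E:split}
2\pi\ii\,Q=\int(v-1)\,d\lambda+\int u(v-1)\,d\lambda .
\end{equation}
The derivative $\partial^\alpha$ of the first term is in $C_0(\R^3)$ if $h\le i$, and that of the second if $h\le1$. This is the stated regularity.

\emph{Step 3: Reality.} The function $N=\Psi_+\Psi_-^*-1$ is a sum of elements of $\HH_+$ and of a product of two such elements. So its Fourier transform is a function supported in a half-line. But $N=\Psi_-v\Psi_-^*-1$ is Hermitian, so that support is symmetric about $0$. Hence $N=0$.

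As $c\le v\le C$, it follows that $\Psi_\pm$ are bounded. So $\det\Psi_\pm-1$ lie in the scalar Hardy spaces of $\C^\pm$. They are equal because $\det v=1$, and therefore vanish. Thus $\det\Psi=1$ and $\Psi(\lambda)\Psi(\bar\lambda)^*=1$ off the real axis. Inserting \eqref{E:res} gives $\tr Q=0$ and $Q+Q^*=0$.

\emph{Step 4: The equation.} By \eqref{E:v} and Step 2, $\lambda f_x$ and $\lambda f_y$ are in $L^2$. From $\lambda/(\zeta-\lambda)=\zeta/(\zeta-\lambda)-1$ we get
\[
\lambda\Psi_x+Q_x=\mathcal C(\zeta f_x),\qquad \lambda\Psi_y+Q_y=\mathcal C(\zeta f_y).
\]
Hence $D=\Psi_y-(\lambda\Psi_x+Q_x)-Q_x(\Psi-1)$ is of Hardy class in both half-planes. Since $D=(\LL_\lambda-Q_x)\Psi$ and $\LL_\lambda v=0$, we have $D_+=D_-v$. So $T_pD_-=0$, and $D=0$. This is the first equation in \eqref{E:lax}. The second follows in the same way from $(\partial_t-\lambda\partial_y)v=0$.

As $k-3\ge2$, Step 2 supplies the derivatives needed to compute
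\[
0=[\partial_y-\lambda\partial_x-Q_x,\ \partial_t-\lambda\partial_y-Q_y]\Psi=(Q_{xt}-Q_{yy}-[Q_y,Q_x])\Psi
\]
for $\lambda\notin\R$. Since $\det\Psi=1$, this proves \eqref{E:ward}.
\end{proof}

\section{The Cauchy problem: Data without poles}\label{S:cauchy}

Estimate \eqref{E:v} gives only $v_t=O(\la^{-1})$. To bound $Q_t$ we use the oscillation in \eqref{E:exp}.

\begin{lemma}\label{L:osc}
For $a,b\in\R$ and $0<\Lambda<\Lambda'$, the integral
\[
S_\Lambda^{\Lambda'}(a,b)=\int_\Lambda^{\Lambda'}\sin(a\lambda+b/\lambda)\,\frac{d\lambda}\lambda
\]
is bounded in absolute value by $C\min(1,(|a|\Lambda)^{-1/2})$, where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
Van der Corput's lemma \cite[Ch.~VIII, \S1.2]{St} bounds $|\int e^{\ii\phi}|$ over any interval by $C\mu^{-1/2}$ if $|\phi''|\ge\mu$, and by $C\mu^{-1}$ if $\phi'$ is monotone and $|\phi'|\ge\mu$. Put $\lambda=e^\tau$ and $\phi=ae^\tau+be^{-\tau}$. If $ab\ge0$, then $|\phi''|\ge|a|\Lambda$. If $ab<0$, then $|\phi'|\ge|a|\Lambda$ and $\phi''$ changes sign at most once. This settles the case $|a|\Lambda\ge1$.

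In general, the part of the interval where $|a|\lambda\ge1$ therefore contributes $O(1)$. So does the part of the remainder where $|b|/\lambda\ge1$, by the substitution $\lambda\mapsto1/\lambda$. On what is left the integrand is at most $|a|+|b|\lambda^{-2}$ in absolute value, which contributes at most $2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:cauchy}]
Take $V$ from Theorem \ref{T:data} and $Q$ from Theorem \ref{T:inverse}. By uniqueness, the solution of the Riemann--Hilbert problem at $t=0$ is the eigenfunction of $q$. By Lemma \ref{L:large} this eigenfunction is $1-q/\lambda+O(|\lambda|^{-2})$. So \eqref{E:res} gives $Q(x,y,0)=q(x,y)$. This proves existence and (a).

(b) First let $i=0$, $h=1$. Define $Q_\Lambda$ by restricting the first integral in \eqref{E:split} to $|\lambda|<\Lambda$. Then $Q_\Lambda\to Q$ uniformly, and $\partial_y^j\partial_tQ_\Lambda\in C_0(\R^3)$. Insert $\sigma=y+\lambda t+x/\lambda$ in \eqref{E:exp}, differentiate, and combine $\lambda$ with $-\lambda$. For $R\le\Lambda<\Lambda'$ we obtain, uniformly on $\R^3$,
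\begin{multline}\label{E:tail}
\partial_y^j\partial_t(Q_{\Lambda'}-Q_\Lambda)=O(\Lambda^{-1})\\
+\frac1{2\pi^2}\iint\sgn(\eta)(\ii\eta)^{j+1}e^{\ii\eta y}\widetilde F(x',\eta)\,S_\Lambda^{\Lambda'}\big(\eta t,\eta(x-x')\big)\,dx'd\eta .
\end{multline}
By \eqref{E:F} and Lemma \ref{L:osc}, this is uniformly bounded, and it tends to $0$ uniformly on $|t|\ge\delta$ as $\Lambda\to\infty$. This proves (b) for $i=0$. The case $i\ge1$, $h=2$ follows from
\begin{equation}\label{E:tt}
Q_{xtt}=Q_{yyt}+[Q_{yt},Q_x]+[Q_y,Q_{xt}]
\end{equation}
by applying $\partial_x^{i-1}\partial_y^j$, since every derivative on the right then has $h\le1$.

(c) In the proof of Lemma \ref{L:large} use $P=1+\sum_{l=1}^{r+1}\lambda^{-l}P_l$. Then
\[
q_xP-\LL_\lambda P=\lambda^{-r-1}(q_xP_{r+1}-\partial_yP_{r+1}),
\]
so $\Psi=P\Phi$ with $\|\Phi-1\|_{\widetilde X}\le C|\lambda|^{-r-2}$ for large $\lambda$. As $P$ has no jump, \eqref{E:V} at $x=0$ improves \eqref{E:Vest} and \eqref{E:v} by the factor $\la^{-r}$. Thus $|\partial^\alpha(v-1)|\le C\la^{-2}$ for $h\le r$, and Step 2 of Section \ref{S:inverse} applies to all these $\alpha$.
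\end{proof}

The proofs of the theorems are now complete. The rest of this section shows that the departures from the statements in \cite{W} are forced. For a Schwartz function $q$ put
\[
\kappa(y)=\int F_y\,dx=\int\big(q_{yy}+[q_y,q_x]\big)\,dx .
\]

\begin{proposition}\label{P:obstruction}
Let $Q$ be any solution of \eqref{E:ward} with Schwartz initial value $q$. Suppose that $Q$, $Q_t$ and all $\partial^\alpha Q$ with $|\alpha|\le3$, $i+j>0$ are bounded. Then $\kappa=0$.
\end{proposition}

\begin{proof}
The hypotheses imply that $Q_x$ and $Q_y$ are $C^1$. For $\varphi\in C_c^\infty(\R_y)$ consider the continuous function
\[
\gamma(x,t)=\int\big(\varphi''Q_{yt}-\varphi'\,\partial_t[Q_y,Q_x]\big)\,dy .
\]
By \eqref{E:ward}, $\gamma=\partial_x\int\varphi\,Q_{ytt}\,dy$ as a distribution. Hence $|\int_{x_1}^{x_2}\gamma\,dx|\le C$ for all $x_1,x_2,t$.

Put $t=0$. The commutator term tends to $0$ as $|x|\to\infty$. The other term has $x$-derivative $-\int\varphi'''(q_{yy}+[q_y,q_x])\,dy$. So $\gamma(x,0)$ has limits at $\pm\infty$, and they differ by $-\int\varphi'''\kappa\,dy$. Both limits vanish because of the bound on $\int\gamma\,dx$. Thus $\kappa'''=0$, and the Schwartz function $\kappa$ is zero.
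\end{proof}

\noindent\textbf{A counterexample to the unrestricted statement.}
Take $A_1,A_2\in su(n)$ with $[A_1,A_2]\ne0$, and let
\[
q=\epsilon\,e^{-x^2-y^2}(A_1+xA_2).
\]
This function lies in all the classes of \cite{W}. For small $\epsilon>0$, Lemma \ref{L:small} shows that it has no poles. Also $\kappa=\epsilon\sqrt\pi\,(e^{-y^2})''A_1+O(\epsilon^2)$, so neither $\kappa$ nor $[\kappa',q_x]$ vanishes identically. By Proposition \ref{P:obstruction}, the conclusion of \cite[Theorem 1.5]{W} fails for this $q$, for every $k\ge7$.

\smallskip
\noindent\textbf{Optimality of the ranges of $h$.}
For the same $q$, consider the solution constructed above. Fix $(x,y)$, take $t\ne0$, and let $\Lambda'\to\infty$ in \eqref{E:tail}. We have
\[
|S_\Lambda^\infty(a,b)-S_\Lambda^\infty(a,0)|\le\min(C,|b|/\Lambda),\qquad
\lim_{a\to0^\pm}S_\Lambda^\infty(a,0)=\pm\pi/2 .
\]
Let $t\to0^\pm$ and then $\Lambda\to\infty$. It follows that $\partial_y^j\partial_tQ$ has one-sided limits at $t=0$, and that they differ by $\kappa^{(j)}(y)$. By \eqref{E:tt}, $Q_{xtt}$ jumps by $\kappa''+[\kappa',q_x]$.

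No derivative of a nonzero Schwartz function vanishes identically. Applying this to $\kappa$ and $[\kappa',q_x]$, we see that every $\partial^\alpha Q$ with $h=\min(i,1)+1$ has a nonzero jump at $t=0$. Hence no further $t$-derivative of it, taken in the sense of distributions, lies in $L^\infty(\R^3)$.

\smallskip
\noindent\textbf{A pole that disappears at a point.}
Let $n=2$ and $z=x+\ii y$. Let $\varpi$ be the orthogonal projection onto the line spanned by $(1+z^4,z)$, and let $\varpi_0$ be its value at $z=0$. The soliton $q=2\ii(\varpi-\varpi_0)$ (see \cite{Wa}) is smooth and $O(|z|^{-3})$ with all its derivatives, so it lies in every $\mathcal P_k$. Since the line depends holomorphically on $z$, we have $\varpi_y+\ii\varpi_x=2\ii\varpi_x\varpi$. Hence the eigenfunction is
\[
\Psi=\Big(1-\frac{2\ii\,\varpi}{\lambda+\ii}\Big)\Big(1-\frac{2\ii\,\varpi_0}{\lambda+\ii}\Big)^{-1}.
\]
It has poles at $\pm\ii$, but $\Psi(0,0,\cdot)\equiv1$. So the exceptional set in Theorem \ref{T:eigen}(b) cannot be omitted.

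\end{document}
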